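\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fsub}{f_{\mathrm{sub}}}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gr}{gr}

\title[Triality of subregular $\mathcal W$-algebras at every level]{Triality of subregular $\mathcal W$-algebras and duality of hook-type $\mathcal W$-superalgebras at every level}
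\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Creutzig, Genra and Nakatsuka showed that the subregular $\cW$-algebra of $\sll_n$ and the principal $\cW$-superalgebra of $\sll(n|1)$ are Kazama--Suzuki type cosets of each other. We extend this duality to a triality with no exceptional level: both algebras are cosets of the affine vertex superalgebra of $\sll(n|1)$ times a rank one lattice vertex superalgebra.

This is the case $m=1$ of a Kazama--Suzuki type duality between cosets of the hook-type $\cW$-superalgebras of $\sll(n|m)$ and $\sll(m|n)$, which we prove for all $n\ne m$ and all pairs of dual levels. It implies that an isomorphism obtained by Creutzig and Linshaw at generic level holds at every level. For simple quotients we prove the same statements away from the critical level and a half-line of rational levels, and we show that they can fail on that half-line.
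\end{abstract}
\maketitle

\section{Introduction}

For a simple Lie superalgebra $\g$ with a non-degenerate invariant form, an even nilpotent element $f$ and $k\in\C$, let $V^k(\g)$ and $\cW^k(\g,f)$ be the universal affine vertex superalgebra and $\cW$-superalgebra. We omit $f$ when it is principal. Different algebras of this kind often have isomorphic cosets. Most such isomorphisms are proved with the level treated as an indeterminate. This does not settle a given rational level, where the isomorphism may have a pole and the coset may be larger than the specialization of the generic one. We treat a family of dualities in which every level can be handled.

\subsection{The Feigin--Semikhatov triality}
Let $n\ge2$, and let $k_1,k_2,k_3\in\C$ satisfy
\begin{equation}\label{eq:k}
(k_1+n)(k_2+n-1)=1,\qquad \frac1{k_1+n}+\frac1{k_3+n}=1 .
\end{equation}
The computations of Feigin and Semikhatov \cite{FS} suggest isomorphisms
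\begin{equation}\label{eq:FS}
\begin{split}
\Com\big(H_1,\cW^{k_1}(\sll_n,\fsub)\big)&\simeq\Com\big(H_2,\cW^{k_2}(\sll(n|1))\big)\\
&\simeq\Com\big(V^{k_3}(\mathfrak{gl}_n),V^{k_3}(\sll(n|1))\big),
\end{split}
\end{equation}
where $H_1,H_2$ are the Heisenberg fields; see \cite[Conjecture 1.1]{CGN}. Creutzig, Genra and Nakatsuka proved the first isomorphism for $k_1+n\ne\frac n{n-1}$, together with its analogue for $(\mathfrak{so}_{2n+1},\mathfrak{osp}(2|2n))$. They also recovered each of the two $\cW$-(super)algebras from the other as a Kazama--Suzuki type coset \cite[Theorems 1.2, 1.3]{CGN}.

The second isomorphism was proved at generic level by Creutzig and Linshaw \cite{CL}, as part of the hook-type triality predicted by Gaiotto and Rap\v{c}\'ak \cite{GR}. Later work extends the first isomorphism to all hook types at irrational level \cite{CLNS} and to the critical level \cite{CDS}. It is used in \cite{AFN} to compute the center of affine $\mathfrak{gl}(n|1)$.

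\subsection{Kazama--Suzuki cosets of hook type}
Let $n\ne m$ be positive integers, and let $f\in\sll(n|m)$ be principal in $\sll_n$. Normalize the level by the supertrace form that is positive on $\sll_n$, and put
\[
\cV^\kappa(n,m)=\cW^{\kappa-n+m}(\sll(n|m),f).
\]
This algebra contains $V^{1-\kappa-m}(\sll_m)$ and the current $H$ of $\frac1{n-m}\operatorname{diag}(m1_n,n1_m)$. Set
\[
\cE^\kappa(n,m)=\Com\big(V^{1-\kappa-m}(\sll_m),\cV^\kappa(n,m)\big),\qquad
\cD^\kappa(n,m)=\Com\big(H,\cE^\kappa(n,m)\big).
\]
Throughout, these are the full commutants at the complex number $\kappa$.

\begin{theorem}\label{thm:main}
Let $n\ne m$, and let $\kappa,\kappa'$ be any complex numbers with $(1-\kappa)(1-\kappa')=1$.
\begin{enumerate}
\item $\cD^\kappa(n,m)\simeq\cD^{\kappa'}(m,n)$.
\item Let $V_{\Z\phi}$ be the lattice vertex superalgebra with $(\phi|\phi)=n-m$, and put $\widetilde H=H-\frac m{n-m}\phi$. Then
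\[
\cE^{\kappa'}(m,n)\simeq\Com\big(\widetilde H,\ \cE^\kappa(n,m)\otimes V_{\Z\phi}\big).
\]
\end{enumerate}
\end{theorem}

For indeterminate $\kappa$, part (1) is contained in \cite[Theorem 1.1]{CL}. Our statement includes all rational levels and the critical level $\kappa=\kappa'=0$. Exchanging $n$ and $m$ in (2) gives the inverse construction.

For $\kappa=1/(k_1+n)$ we have $\cE^\kappa(n,1)=\cW^{k_2}(\sll(n|1))$ and $\cV^{\kappa'}(1,n)=V^{k_3}(\sll(n|1))$. Write $H_3$ for the current $H$ of the latter algebra.

\begin{theorem}\label{thm:FS}
Let $k_1,k_2,k_3$ be any solution of \eqref{eq:k}, and let $\cE$ be the commutant of $V^{k_3}(\sll_n)$ in $V^{k_3}(\sll(n|1))$.
\begin{enumerate}
\item Both isomorphisms in \eqref{eq:FS} hold.
\item With $(\phi|\phi)=1-n$ and $(\varphi|\varphi)=-n$,
\begin{align*}
\cW^{k_2}(\sll(n|1))&\simeq\Com\big(H_3+\tfrac n{n-1}\phi,\ \cE\otimes V_{\Z\phi}\big),\\
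\cW^{k_1}(\sll_n,\fsub)&\simeq\Com\big(H_3+\varphi,\ \cE\otimes V_{\Z\varphi}\big).
\end{align*}
\end{enumerate}
\end{theorem}

The idea of finding the subregular $\cW$-algebra inside affine $\sll(n|1)$ times a lattice algebra is due to \cite{FS}. We also remove the non-critical level excluded in \cite[Theorem 1.2]{CGN} in type $B$ (Proposition \ref{prop:deg}).

\subsection{Simple quotients}
The duality of \cite{CGN} always descends to simple quotients. The triality does not.

\begin{theorem}\label{thm:simple}
\begin{enumerate}
\item If $\kappa\notin\Q_{\ge1}\cup\{0\}$, then Theorems \ref{thm:main} and \ref{thm:FS} remain true when the ambient affine and $\cW$-(super)algebras are replaced by their simple quotients.
\item If $\kappa=1/(k_1+n)\in\Q_{>1}\setminus\Z$, then the second isomorphism in \eqref{eq:FS} fails for the simple quotients.
\end{enumerate}
\end{theorem}

These results do not give the whole triality of \cite{CL} at every level. We do not treat $n=m$, and we treat the coset of the $\cW$-algebra of a Lie algebra only in the subregular case. For simple quotients we leave open $\kappa=0$ and the integers $\kappa\ge2$, as well as $\kappa\in\Q_{>1}$ when $n,m\ge2$.

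\subsection{Outline}
In \cite{CGN}, special levels are reached by continuity, since the character of a non-degenerate Heisenberg coset does not depend on the level. For $\kappa\in\Q_{>1}$ our affine subalgebras lie below their critical levels, and we have no such control of the characters. Instead we show that, for \emph{every} $\kappa\neq0,1$, the algebra $\cE^\kappa(n,m)$ is the kernel of a single fermionic screening operator on a product of two principal $\cW$-algebras and free fields. This description is symmetric in $n$ and $m$.

The screening operator is the one in \cite{FS,BFM}; the new point is that its kernel is exactly the coset at each level. Section \ref{sec:GKO} prepares the coset with free fermions. Section \ref{sec:hook} proves the kernel description of $\cV^\kappa(n,m)$. Section \ref{sec:dual} proves Theorem \ref{thm:main}, and Section \ref{sec:app} proves the other two theorems.

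\section{Free field realization of a coset with free fermions}\label{sec:GKO}

\subsection{Conventions}\label{sec:conv}
Let $A$ be a vertex superalgebra, $A'$ an $A$-module with a translation operator $\partial$, and $s\in A'$. The screening operator of $s$ is
\[
Q_s\colon A\to A',\qquad Q_sv=\sum_{j\ge0}\frac{(-\partial)^j}{j!}\,v_{(j)}s .
\]
Up to sign this is $\int Y(s,z)v\,dz$. Its kernel is a subalgebra, and
\begin{equation}\label{eq:div}
Q_sv=0\iff [v_\lambda s]\in(\lambda+\partial)A'[\lambda].
\end{equation}
The construction is natural for maps of pairs $(A,A')$ commuting with $\partial$. On Fock and Weyl modules, $\partial$ is the Sugawara operator $L_{-1}$.

A family of graded subspaces of a fixed graded space with finite-dimensional pieces is \emph{continuous} if it gives a continuous map to a Grassmannian in each degree. Two continuous families that agree generically agree everywhere; this principle is used in \cite{AFO,CGN}.

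Write $V^\ell(m)=V^{\ell-m}(\sll_m)$ and $W^\ell(m)=\cW^{\ell-m}(\sll_m)$. Let $\pi^\ell(m)$ be the Heisenberg algebra of the Cartan subalgebra $\h\subset\sll_m$ with form $\ell\operatorname{tr}$. Its Fock module $\pi^\ell_\mu(m)$ has highest weight vector $|\mu\rangle$. All of these equal $\C$ if $m=1$.

For every $\ell$, the Miura map embeds $W^\ell(m)$ in $\pi^\ell(m)$. The image is freely generated by fields, polynomial in $\ell$, whose terms of top degree are the elementary symmetric polynomials of degrees $2,\dots,m$ \cite{AM}. For generic $\ell$ it equals $\bigcap_i\Ker Q_{|-\alpha_i\rangle}$ \cite[Chapter 15]{FBZ}. By continuity it is always stable under the diagram automorphism of $\h$.

Let $F$ be generated by odd fields $b_\alpha,c_\alpha$, $1\le\alpha\le m$, with $[b_\alpha{}_\lambda c_\beta]=\delta_{\alpha\beta}$. It carries the level one currents $x^F=\sum x_{\alpha\beta}\no{c_\alpha b_\beta}$ and the field $\eta=\sum\no{c_\alpha b_\alpha}$ of norm $m$. Since $F\simeq V_{\Z^m}$, we have
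\begin{equation}\label{eq:Finv}
F^{\h[t]}=F^{\sll_m[t]}=V_{\Z\eta}.
\end{equation}

\subsection{The coset and its vector module}
Let $\mathbb V^\ell$ be the Weyl module of $V^\ell(m)$ induced from $\C^m$, with standard basis $u_1,\dots,u_m$.

\begin{proposition}\label{prop:GKO}
Let $\ell\ne-1$ and $\ell'=\ell/(\ell+1)$.
\begin{enumerate}
\item There is an isomorphism $\epsilon\colon(V^\ell(m)\otimes F)^{\sll_m[t]}\to W^{\ell'}(m)\otimes V_{\Z\eta}$. It fixes $\eta$ and depends continuously on $\ell$.
\item If $\ell\ne0$, there is an injective map of modules
\[
\epsilon\colon(\mathbb V^\ell\otimes F)^{\sll_m[t]}\to\pi^{\ell'}_{\omega_1}(m)\otimes V_{\Z\eta-\eta/m}
\]
that commutes with $\partial$ and sends $\sum u_\alpha\otimes b_\alpha$ to $|\omega_1\rangle\otimes e^{-\eta/m}$.
\end{enumerate}
\end{proposition}

For $\ell\notin\Q_{\le0}$, part (1) is essentially \cite[Main Theorem 2]{ACL}, and the construction of $\epsilon$ follows the idea of that paper. We need the remaining levels and part (2), so we give a proof.

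\begin{proof}
\emph{Step 1: construction.} Let $U$ be the upper unitriangular group, with Lie algebra $\n$ and coordinates $g=\exp\sum_{a>0}\gamma_ae_a$. Let $\cM$ be the $\beta\gamma$-system on $U$. It contains commuting currents $x^L,x^R$ for $x\in\n$, which act on $g$ by $-xg$ and $gx$. The algebra $\cM^{\n[t]}$ of invariants of the $x^L$ is freely generated by the $x^R$.

The Wakimoto homomorphism $V^\ell(m)\to\cM\otimes\pi^\ell(m)$ sends $x\in\n$ to $x^L$ and $h\in\h$ to $h^{\cM}+h^\pi$. For $\ell\neq0$ its image is killed by the screening operators of the vectors $e_i^R\otimes|-\alpha_i\rangle$. There is also a module map $\mathbb V^\ell\to\cM\otimes\pi^\ell_{\omega_1}(m)$ with $u_1\mapsto|\omega_1\rangle$, commuting with $\partial$. See \cite[Chapters 6, 7]{Fr}.

The derivation $(\sum_a\gamma_ae_a^F)_{(0)}$ of $\cM\otimes F$ is locally nilpotent, as it preserves the conformal weight and raises the $\h$-weight of the factor $F$. Its exponential $\Theta$ fixes the $\gamma_a$, sends the row $c$ to $cg$, and sends the column $b$ to $g^{-1}b$. It also fixes $h^{\cM}+h^F$ and $\eta$. Moreover,
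\[
\Theta(x^L)=x^L+x^F,\qquad\Theta(x^R+x^F)=x^R\qquad(x\in\n).
\]
Indeed, for a root vector $x$, the difference of the two sides commutes with all $\gamma_a$, $\Theta(b_\alpha)$ and $\Theta(c_\alpha)$. It is therefore a differential polynomial in the $\gamma_a$. Its $\h$-weight is a positive root, so it is zero.

Thus $\Theta^{-1}$ maps $(\cM\otimes\pi^\ell_\mu\otimes F)^{\n[t]}$ onto $\cM^{\n[t]}\otimes\pi^\ell_\mu\otimes F$. Compose it with the augmentation $\cM^{\n[t]}\to\C$, which is the projection to $\h$-weight zero. The result is a map
\[
\epsilon\colon(\cM\otimes\pi^\ell_\mu\otimes F)^{\n[t]}\to\pi^\ell_\mu\otimes F .
\]
It respects products and $\partial$. It commutes with $\h[t]$, which acts on the target through $h^\pi+h^F$.

The latter fields have level $\ell+1\ne0$. Their commutant is $\pi^{\ell'}(m)\otimes V_{\Z\eta}$, where $\pi^{\ell'}(m)$ is generated by the fields $(h^\pi-\ell h^F)/(\ell+1)$. The $\h[t]$-invariants for $\mu=\omega_1$ form $\pi^{\ell'}_{\omega_1}(m)\otimes V_{\Z\eta-\eta/m}$. Composing with the Wakimoto maps defines $\epsilon$ on the two spaces in the statement.

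Finally, $\epsilon(e_i^R\otimes|-\alpha_i\rangle)=|-\alpha_i\rangle\otimes e_i^F$ is the highest weight vector of $\pi^{\ell'}_{-\alpha_i}(m)$. Hence, for generic $\ell$, the image in (1) lies in $W^{\ell'}(m)\otimes V_{\Z\eta}$.

\emph{Step 2: injectivity.} Let $E=\C$ in case (1) and $E=\C^m$ in case (2). Use the PBW filtration on $V^\ell(m)$ and $\mathbb V^\ell$, and put all of $F$ in degree zero. The symbol of an invariant vector is an $SL_m[[t]]$-equivariant polynomial map $p\colon\sll_m[[t]]\to E\otimes F$.

Filter $\cM\otimes\pi^\ell_\mu\otimes F$ by the degree in the $\beta$'s and the Heisenberg fields. On symbols, $\Theta$ is the action of $g$ on $F$, and the augmentation is evaluation at $\beta=\gamma=0$. So the map induced by $\epsilon$ restricts $p$ to $\h[[t]]$ and takes the highest weight component in $E$. In degree zero this gives the value of $\epsilon$ stated in (2).

Suppose that this component vanishes. The Weyl group is transitive on the weights of $E$, so $p$ vanishes on $\h[[t]]$. The conjugates of $\h[[t]]$ are dense in every finite jet space of $\sll_m$, so $p=0$. This proves injectivity, and with it (2).

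\emph{Step 3: surjectivity in (1).} For $E=\C$, the values of $p$ on $\h[[t]]$ are $\h[t]$-invariant. By \eqref{eq:Finv} and density, $p$ is an invariant polynomial with values in $V_{\Z\eta}$. The invariant polynomials on $\sll_m[[t]]$ are freely generated by the derivatives of the basic invariants \cite[\S3.4]{Fr}. Hence, for every $\ell$, the character of the coset is at most that of $W^{\ell'}(m)\otimes V_{\Z\eta}$.

For generic $\ell$ equality holds by \cite[Main Theorem 2]{ACL}, since $F\supset L_1(\sll_m)\otimes V_{\Z\eta}$. The dimension of a kernel cannot drop under specialization, so equality always holds. The cosets and their images therefore form continuous families. The images equal $W^{\ell'}(m)\otimes V_{\Z\eta}$ generically, hence for all $\ell\ne-1$.
\end{proof}

\section{Free field realizations of hook-type $\cW$-superalgebras}\label{sec:hook}

\subsection{The Miura map}
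Let $\g=\sll(n|m)$, with even indices $i=1,\dots,n$ and odd indices $\alpha,\beta$. Take $f=\sum_{i<n}E_{i+1,i}$. We use the good $\Z$-grading in which the $E_{i,i+1}$ have degree one and $\g_0$ is the supertraceless part of the span of $E_{ii},E_{\alpha\beta},E_{n\alpha},E_{\alpha n}$. Let $V(\g_0)$ be the affine vertex superalgebra for the form $\kappa\operatorname{str}$ minus half the Killing form of $\g_0$. We use three known results; see also \cite[\S3.1]{CGN}.
\begin{enumerate}
\item[(W1)] For every $\kappa$, the algebra $\cV^\kappa(n,m)$ is freely generated by $m^2$ even fields of weight $1$, one even field of each weight $2,\dots,n$, and $m$ odd fields of weight $1$ together with $m$ odd fields of weight $n$ \cite{KW}.
\item[(W2)] For every $\kappa$, the Miura map $\cV^\kappa(n,m)\to V(\g_0)$ is injective \cite{N}. It sends the current of $x\in\g_0^f$ to $x$. Its construction is polynomial in $\kappa$, so by (W1) its images form a continuous family.
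\item[(W3)] For $i<n$, let $\g_{[i]}\subset\g_1$ be the $\g_0$-submodule generated by $E_{i,i+1}$. Let $M_i$ be the Weyl module induced from $\g_{[i]}^*$, and let $v_i=(f|\cdot)\in\g_{[i]}^*$. For generic $\kappa$, the image of the Miura map is $\bigcap_i\Ker Q_{v_i}$ \cite{G}.
\end{enumerate}

Let $\Pi$ be the Heisenberg algebra with generators $a_1,\dots,a_n$ and brackets $[a_i{}_\lambda a_j]=\kappa(\delta_{ij}-\frac1m)\lambda$. Then $\Pi=\pi^\kappa(n)\otimes\pi_\zeta$, where the first factor is generated by the $a_i-a_{i+1}$ and the second by
\begin{equation}\label{eq:zeta}
\zeta=\frac m{n-m}\sum_ia_i,\qquad(\zeta|\zeta)=-\kappa\,\frac{nm}{n-m}.
\end{equation}
Put
\[
X=W^\kappa(n)\otimes\pi_\zeta\otimes V^{-\kappa}(m)\otimes F\ \subset\ \widetilde X=\Pi\otimes V^{-\kappa}(m)\otimes F .
\]
We give $b_\alpha$ conformal weight $1$ and $c_\alpha$ conformal weight $0$. Let $J_{\alpha\beta}\in V^{-\kappa}(m)$ be the current of the traceless part of $E_{\alpha\beta}$. Let $T_i$ be the $m\times m$ matrix $J+a_i1_m$.

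In this section we filter $\widetilde X$ by
\begin{equation}\label{eq:deg}
\deg a_i=\deg J_{\alpha\beta}=2,\qquad\deg b_\alpha=1,\qquad\deg c_\alpha=\deg\partial=0 .
\end{equation}
Then $\gr\widetilde X$ is the free supercommutative differential algebra on these fields, with $J$ traceless.

\begin{lemma}\label{lem:rho}
For every $\kappa$, the assignment
\begin{gather*}
E_{ii}\mapsto a_i-\delta_{in}\eta,\qquad E_{\alpha\beta}\mapsto J_{\alpha\beta}+\no{c_\alpha b_\beta},\qquad E_{n\alpha}\mapsto b_\alpha,\\
E_{\alpha n}\mapsto(T_nc)_\alpha-\no{c_\alpha\eta}+(\kappa+m-1)\partial c_\alpha,
\end{gather*}
restricted to $\g_0$, defines an embedding $\rho\colon V(\g_0)\to\widetilde X$. It maps $\cV^\kappa(n,m)$ into $X$ and sends $H$ to $\zeta+\eta$.
\end{lemma}

\begin{proof}
The brackets involving an even generator or $E_{n\alpha}$ follow directly from Wick's theorem. These brackets and the Jacobi identity show that $[\rho(E_{\alpha n})_\lambda\rho(E_{\beta n})]$ commutes with every $b_\gamma$, so it contains no $c$. It has $\eta$-charge $2$, so it is zero.

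The symbols of the images of a basis of $\g_0$ span the same space as $a_i$, $J_{\alpha\beta}$, $b_\alpha$ and $(T_nc)_\alpha$. These generate a free differential algebra because $\det T_n\ne0$. Hence $\rho$ is injective. The formula for $H$ is immediate.

Let $\kappa$ be generic, and consider $w_i=|-\alpha_i\rangle$ in $\Pi_{-\alpha_i}\otimes V^{-\kappa}(m)\otimes F$. For $i<n-1$ it spans a copy of $\g_{[i]}^*$. For $i=n-1$, the vectors $w_i$ and $\rho(E_{\alpha n})_{(0)}w_i=c_{\alpha(-1)}w_i$ span a copy of $\g_{[i]}^*$. In both cases the copy is killed by $t\g_0[t]$, so $v_i\mapsto w_i$ extends to a module map on $M_i$.

This map commutes with $\partial$. The only case to check is $i=n-1$, where the Sugawara operator of $\g_0$ gives
\[
\kappa L_{-1}w_i=(a_n-\eta-a_{n-1})_{(-1)}w_i-\sum_\alpha b_{\alpha(-1)}c_{\alpha(-1)}w_i=(a_n-a_{n-1})_{(-1)}w_i .
\]
By (W3), $\rho(\cV^\kappa(n,m))\subset\bigcap_i\Ker Q_{w_i}=X$. This inclusion of continuous families extends to all $\kappa$.
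\end{proof}

\subsection{The fermionic screening operator}
Let $\kappa\ne0$. Let $\Pi_\nu$ be the Fock module with highest weight $\nu(a_i)=\frac1m-\delta_{in}$. In $X'=\Pi_\nu\otimes\mathbb V^{-\kappa}\otimes F$ put
\[
\Phi_\alpha=|\nu\rangle\otimes u_\alpha,\qquad s=\sum_\alpha b_{\alpha(-1)}\Phi_\alpha .
\]
The Sugawara formula gives
\begin{equation}\label{eq:KZ}
\partial\Phi_\alpha=-\kappa^{-1}\sum_\beta\big((T_n)_{\alpha\beta}\big)_{(-1)}\Phi_\beta .
\end{equation}

\begin{theorem}\label{thm:ker}
For every $\kappa\ne0$, the map $\rho$ identifies $\cV^\kappa(n,m)$ with $\Ker(Q_s\colon X\to X')$.
\end{theorem}

The proof rests on a lemma in commutative algebra. Let $\widetilde R$ be the ring of differential polynomials in the $a_i$ and $J$. Let $R$ be the differential subring generated by $J$ and the elementary symmetric polynomials in the $a_i$. The matrix $\chi=T_1\cdots T_n$ has entries in $R$.

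Let $P$ be the free $R$-module on the $\partial^jc_\alpha$, and let $P_\chi$ be its free submodule with basis $\partial^j(\chi c)_\alpha$. Put $\widetilde P=\widetilde R\otimes_RP$, and let $\widetilde P_n\subset\widetilde P$ be spanned by the $\partial^j(T_nc)_\alpha$. For $p\in\bigwedge^rP$ write
\[
dp=\sum_{\alpha,j}\frac{\partial p}{\partial(\partial^jc_\alpha)}\otimes\partial^jc_\alpha .
\]

\begin{lemma}\label{lem:alg}
If $dp\in\bigwedge^{r-1}\widetilde P\otimes_{\widetilde R}\widetilde P_n$, then $p\in\bigwedge^rP_\chi$.
\end{lemma}

\begin{proof}
The matrices that express the bases of $\widetilde P_n$ and $P_\chi$ in terms of the $\partial^jc_\alpha$ are block triangular, with injective diagonal blocks $T_n$ and $\chi$. We may therefore truncate all modules to $j<N$, for some large $N$.

Put $D_i=\det T_i$ and $D=\det\chi=D_1\cdots D_n$. Since $P_\chi[D^{-1}]=P[D^{-1}]$, the coefficients of $p$ in the basis of $\bigwedge^rP_\chi$ lie in $R[D^{-1}]$. We must show that they lie in $R$.

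The $D_i$ are distinct primes of $\widetilde R$ and form one $S_n$-orbit. Elements of $R$ are $S_n$-invariant, so $D$ is prime in $R$. On jets of any finite order, $\C^n\to\C^n/S_n$ is \'etale where the $a_i$ are distinct. This open set contains the generic point of $\{D_n=0\}$, so $R\cap D_n\widetilde R=DR$. Let $\cO$ be the localization of $\widetilde R$ at $(D_n)$, a discrete valuation ring. Then $R[D^{-1}]\cap\cO=R$, and it suffices to show that $p\in\bigwedge^r(\cO P_\chi)$.

The $T_i$ commute, and those with $i<n$ are invertible over $\cO$. Hence $\cO P_\chi=\cO\widetilde P_n$. In the bases $\partial^j(T_nc)_\alpha/j!$ and $\partial^jc_\alpha/j!$, the inclusion $\cO\widetilde P_n\subset\cO P$ has, up to transposition, the matrix of multiplication by $T_n(t)=e^{t\partial}T_n$ on $(\cO[t]/t^N)^m$. Now
\[
\det T_n(t)=D_n+t\,\partial D_n+\cdots,\qquad D_n\nmid\partial D_n .
\]
Over the residue field this determinant has a simple zero at $t=0$, so the matrix has corank one there. Thus $\cO P$ has a basis $e_1,e_2,\dots$ such that $\varpi e_1,e_2,\dots$ is a basis of $\cO\widetilde P_n$, for some $\varpi\in\cO$.

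Write $p=e_1\wedge p'+p''$, where $p'$ and $p''$ do not involve $e_1$. The coefficient of $e_1$ in $dp$ is $p'$. By hypothesis it is divisible by $\varpi$, so $p\in\bigwedge^r(\cO\widetilde P_n)$.
\end{proof}

The hypothesis of Lemma \ref{lem:alg} is a relative of the cancellation property of affine supersymmetric polynomials \cite{MM}.

\begin{proof}[Proof of Theorem \ref{thm:ker}]
The fields $\rho(x)$, for $x\in\g_0$ even or $x=E_{n\alpha}$, have zero $\lambda$-bracket with $s$. Wick's theorem and \eqref{eq:KZ} give
\[
[\rho(E_{\alpha n})_\lambda s]=\sum_\beta\big((T_n)_{\alpha\beta}\big)_{(-1)}\Phi_\beta-\kappa\lambda\Phi_\alpha=-\kappa(\lambda+\partial)\Phi_\alpha .
\]
By \eqref{eq:div}, $Q_s$ kills the image of $\rho$. It remains to bound the character of $X\cap\Ker Q_s$.

Extend \eqref{eq:deg} to $X'$ by $\deg\Phi_\alpha=0$. Then $\gr X'$ is free over $\gr\widetilde X$ on the $\Phi_\alpha$. Let $v\in X\cap\Ker Q_s$ have degree $e$ and symbol $p$. By Section \ref{sec:conv}, $p$ is a polynomial in the $\partial^jb_\alpha$ with coefficients in $\bigwedge P$.

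A $\lambda$-bracket with $\Phi_\alpha$ lowers the degree by at least $2$, because it requires a contraction with some $a_i$ or $J_{\beta\gamma}$. In Wick's formula for $[v_\lambda s]$, only the terms $[v_\lambda b_\alpha]_{(-1)}\Phi_\alpha$ can therefore reach degree $e$. So $[v_\lambda s]$ has degree at most $e$, and its component of degree $e$ is, up to sign,
\begin{equation}\label{eq:symb}
\sum_{\alpha,j}\Big((-\lambda-\partial)^j\frac{\partial p}{\partial(\partial^jc_\alpha)}\Big)\Phi_\alpha .
\end{equation}

On the other hand, $[v_\lambda s]=(\lambda+\partial)w$ for some $w\in X'[\lambda]$. By \eqref{eq:KZ}, the operator $\lambda+\partial$ raises the degree on $X'[\lambda]$ by at most $2$. Its symbol is the linear map
\[
\Phi_\alpha\mapsto-\kappa^{-1}(T_n\Phi)_\alpha,
\]
which is injective. Hence $w$ has degree at most $e-2$, and \eqref{eq:symb} is a sum of terms $h\,(T_n\Phi)_\alpha\lambda^j$ with $h\in\gr\widetilde X$.

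Apply the map $\gr X'[\lambda]\to\gr\widetilde X\otimes_{\widetilde R}\widetilde P$ given by $h\Phi_\alpha\lambda^j\mapsto(-\partial)^j(h\otimes c_\alpha)$. It sends \eqref{eq:symb} to $dp$, and it sends each $h\,(T_n\Phi)_\alpha\lambda^j$ into $\gr\widetilde X\otimes_{\widetilde R}\widetilde P_n$. Lemma \ref{lem:alg}, applied to the coefficient of each monomial in the $\partial^jb_\alpha$, shows that $p$ lies in the differential algebra generated by $R$, the $b_\alpha$ and the $(\chi c)_\alpha$.

This differential algebra is free, on generators with exactly the weights and parities listed in (W1). The character of $X\cap\Ker Q_s$ is thus at most that of $\cV^\kappa(n,m)$, and the theorem follows.
\end{proof}

\section{Dualities in coset vertex algebras}\label{sec:dual}

\subsection{The coset as a kernel}
Let $\kappa\ne1$ and $\kappa'=\kappa/(\kappa-1)$. Put
\[
\cX^\kappa(n,m)=W^\kappa(n)\otimes W^{\kappa'}(m)\otimes\pi_\zeta\otimes V_{\Z\eta},
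\]
where $(\eta|\eta)=m$ and $(\zeta|\zeta)$ is given by \eqref{eq:zeta}. For $\kappa\ne0$ consider the vector
\[
\sigma=|\omega_{n-1}\rangle\otimes|\omega_1\rangle\otimes|1\rangle\otimes e^{-\eta/m}
\ \in\ \pi^\kappa_{\omega_{n-1}}(n)\otimes\pi^{\kappa'}_{\omega_1}(m)\otimes\pi_{\zeta,1}\otimes V_{\Z\eta-\eta/m},
\]
on which $\zeta_{(0)}=1$ and $\eta_{(0)}=-1$.

\begin{proposition}\label{prop:E}
For $\kappa\ne1$ there is an embedding $\cE^\kappa(n,m)\to\cX^\kappa(n,m)$ with $H\mapsto\zeta+\eta$. For $\kappa\ne0,1$ its image is $\Ker Q_\sigma$.
\end{proposition}

\begin{proof}
Proposition \ref{prop:GKO} with $\ell=-\kappa$ identifies $X^{\sll_m[t]}$ with $\cX^\kappa(n,m)$, so $\epsilon\circ\rho$ is the required embedding. Let $\kappa\ne0$. By Theorem \ref{thm:ker}, $\cE^\kappa(n,m)$ is the kernel of $Q_s$ on $X^{\sll_m[t]}$. Since $s$ is $\sll_m[t]$-invariant, $Q_s$ maps this space to $(X')^{\sll_m[t]}$, where $\epsilon$ is injective. Finally $\epsilon(s)=\sigma$, so $\epsilon Q_s=Q_\sigma\epsilon$.
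\end{proof}

For the critical level we need the following lemma.

\begin{lemma}\label{lem:pos}
Let $1-\kappa\notin\Q_{\le0}$. In any graded quotient of $\cV^\kappa(n,m)$, the $\sll_m[t]$-invariants form the generalized kernel of the Sugawara operator $L_0$ of $\sll_m$. The family $\cE^\kappa(n,m)$ is continuous near $\kappa=0$.
\end{lemma}

\begin{proof}
The first assertion is \cite[Lemma 2.1]{ACL}. On a fixed conformal weight space, the eigenvalues of $L_0$ have the form $\frac{(\mu|\mu+2\rho_m)}{2(1-\kappa)}+j$. Here $\rho_m$ is the Weyl vector of $\sll_m$, while the dominant weight $\mu$ and the integer $j\ge0$ range over finite sets. Near $\kappa=0$, the eigenvalues with $(\mu,j)\ne(0,0)$ stay away from zero. The projection onto the generalized kernel is therefore continuous.
\end{proof}

We will also use the following observation, in which $H$ may have norm zero.

\begin{lemma}\label{lem:span}
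Let $H$ be a Heisenberg field of a vertex superalgebra $A$, and let $(\phi|\phi)\ne0$. Suppose that $\widetilde H,H'$ is an orthogonal basis of $\C H\oplus\C\phi$. Then
\[
\Com\big(H',\Com(\widetilde H,A\otimes V_{\Z\phi})\big)=\Com(H,A).
\]
\end{lemma}

\begin{proof}
The left side is the joint commutant of $H$ and $\phi$, and $\Com(\phi,V_{\Z\phi})=\C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Put $r=nm/(n-m)$. In $\cX^\kappa(n,m)\otimes V_{\Z\phi}$ define
\[
\theta=\eta-\frac m{n-m}\phi,\qquad\eta'=\eta+\phi,\qquad\zeta'=\frac{\zeta+\kappa\theta}{1-\kappa}.
\]
The fields $\zeta,\theta,\eta'$ are orthogonal, of norms $-\kappa r,\ r,\ n$, and $\widetilde H=\zeta+\theta$. Hence $\widetilde H,\zeta',\eta'$ is an orthogonal basis of the span of $\zeta,\eta,\phi$, with norms $(1-\kappa)r\ne0$, $\kappa'r$ and $n$.

The $\widetilde H$-charge of $e^{j\eta+k\phi}$ is $m(j-k)$. Therefore
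\begin{equation}\label{eq:amb}
\Com\big(\widetilde H,\cX^\kappa(n,m)\otimes V_{\Z\phi}\big)=W^\kappa(n)\otimes W^{\kappa'}(m)\otimes\pi_{\zeta'}\otimes V_{\Z\eta'}\simeq\cX^{\kappa'}(m,n).
\end{equation}
For the last isomorphism we exchange the first two factors and apply the diagram automorphism to each.

Let $\kappa\ne0$. The vector $\sigma\otimes1$ is killed by $\widetilde H_{(j)}$ for $j\ge0$, and has $\zeta'$-charge $1$ and $\eta'$-charge $-1$. The $\widetilde H$-vacuum space of the module containing it is
\[
\pi^\kappa_{\omega_{n-1}}(n)\otimes\pi^{\kappa'}_{\omega_1}(m)\otimes\pi_{\zeta',1}\otimes V_{\Z\eta'-\eta'/n},
\]
with its usual translation operator. The diagram automorphisms turn the first two highest weights into $\omega_1$ and $\omega_{m-1}$. So $\sigma\otimes1$ corresponds to the vector $\sigma$ attached to $\cX^{\kappa'}(m,n)$. Taking kernels in \eqref{eq:amb} and applying Proposition \ref{prop:E} to both sides proves (2) for $\kappa\ne0$.

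For $\kappa=0$, note that \eqref{eq:amb} is regular there. Grade the ambient algebras by lattice charge and oscillator degree. By Lemma \ref{lem:pos} and Proposition \ref{prop:E}, the images of $\cE^\kappa(n,m)$ and $\cE^{\kappa'}(m,n)$ are continuous near $\kappa=0$. So is $\Com(\widetilde H,\cE^\kappa(n,m)\otimes V_{\Z\phi})$, because $\widetilde H$ is non-degenerate. The two sides of (2) agree for $\kappa\ne0$, hence also for $\kappa=0$.

Under (2), the Heisenberg field of $\cE^{\kappa'}(m,n)$ becomes
\[
H'=\zeta'+\eta'\in\frac{H}{1-\kappa}+\C\phi .
\]
It is orthogonal to $\widetilde H$ and linearly independent of it. Lemma \ref{lem:span} now gives (1). \qed

\section{Applications}\label{sec:app}

\subsection{Subregular $\cW$-algebras}
Let $(\g_1,\g_2)$ be $(\sll_n,\sll(n|1))$ or $(\mathfrak{so}_{2n+1},\mathfrak{osp}(2|2n))$. For all non-critical dual levels, \cite[Theorem 1.3]{CGN} states that
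\begin{equation}\label{eq:CGN}
\cW^{k_1}(\g_1,\fsub)\simeq\Com\big(H_2+\psi,\ \cW^{k_2}(\g_2)\otimes V_{\Z\psi}\big),\qquad(\psi|\psi)=-1,
\end{equation}
and likewise for simple quotients. Here the odd generators have $H_2$-charge $\pm1$. The sign of $H_2$ does not matter, since $\psi\mapsto-\psi$ lifts to an automorphism.

\begin{proposition}\label{prop:deg}
In both types, $\Com(H_1,\cW^{k_1}(\g_1,\fsub))\simeq\Com(H_2,\cW^{k_2}(\g_2))$ for all non-critical dual levels. The same holds for simple quotients.
\end{proposition}

\begin{proof}
The isomorphism \eqref{eq:CGN} is the restriction of an isomorphism of free field algebras that preserves Heisenberg fields \cite[\S4.3]{CGN}. On the right, the Heisenberg fields killed by all screening operators are the combinations of $H_2$ and $\psi$. So $H_1$ corresponds to a non-zero such combination, orthogonal to $H_2+\psi$. The norm of $H_2+\psi$ is $-\frac n{n-1}(k_2+n-1)$ in type $A$ and $-2(k_2+n)$ in type $B$. It is non-zero, so the two fields are independent, and Lemma \ref{lem:span} applies.
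\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FS}]
Part (1) follows from Proposition \ref{prop:deg} and Theorem \ref{thm:main}(1). The first isomorphism in (2) is Theorem \ref{thm:main}(2) applied to $\cE=\cE^{\kappa'}(1,n)$. It takes $H_2$ to the field $H'$ of Section \ref{sec:dual}, for a suitable sign of $H_2$.

By \eqref{eq:CGN}, $\cW^{k_1}(\sll_n,\fsub)$ is then the joint commutant of $\widetilde H$ and $H'+\psi$ in $\cE\otimes V_{\Z\phi}\otimes V_{\Z\psi}$. The charge of $e^{\eta+\phi+\psi}$ is the linear form with values $n,\ 1-n,\ -1$ on $H_3,\phi,\psi$. The fields $\widetilde H$ and $H'+\psi$ form a basis of its kernel. With $\varphi=\phi+\psi$, another basis is given by $H_3+\varphi$ and $\phi-(n-1)\psi$. The commutant of the last field in $V_{\Z\phi}\otimes V_{\Z\psi}$ is $V_{\Z\varphi}$, and $(\varphi|\varphi)=-n$. This gives the second isomorphism.
\end{proof}

\subsection{Simple quotients}
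The following argument is standard; compare \cite[\S5.1]{CGN}.

\begin{lemma}\label{lem:simple}
Let $A$ be a simple vertex superalgebra. If a subalgebra $C$ has a complement in $A$ as a $C$-module, then $C$ is simple.
\end{lemma}

\begin{proof}
Let $I\ne0$ be an ideal of $C$. By skew-symmetry, the ideal of $A$ that it generates is spanned by the $u_{(j)}a$ with $u\in I$ and $a\in A$. This span contains the vacuum. Projecting to $C$ shows that $I$ contains the vacuum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}(1)]
Neither $1-\kappa$ nor $1-\kappa'$ lies in $\Q_{\le0}$. Let $\cE_\kappa(n,m)$ be the algebra of $\sll_m[t]$-invariants in the simple quotient of $\cV^\kappa(n,m)$. By Lemma \ref{lem:pos} it is a quotient of $\cE^\kappa(n,m)$, and the other generalized eigenspaces of $L_0$ form a complement to it. So it is simple, and the same holds for $\cE_{\kappa'}(m,n)$.

Since $\widetilde H$ is non-degenerate, $\cE^\kappa(n,m)\otimes V_{\Z\phi}$ is a direct sum of its Fock modules. By Theorem \ref{thm:main}(2) and Lemma \ref{lem:simple}, $\Com(\widetilde H,\cE_\kappa(n,m)\otimes V_{\Z\phi})$ is therefore a simple quotient of $\cE^{\kappa'}(m,n)$. The latter algebra is conformal and non-negatively graded, with one-dimensional weight zero space. It has only one simple quotient, namely $\cE_{\kappa'}(m,n)$.

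This proves the analogue of Theorem \ref{thm:main}(2). The remaining statements follow from it as in the universal case, using Lemma \ref{lem:span} and the simple version of \eqref{eq:CGN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}(2)]
We use two criteria of Gorelik and Kac \cite{GK}. The algebra $V^k(\sll(n|1))$ is simple unless $k+n-1\in\Q_{\ge0}$. The algebra $V^k(\sll_n)$ is not simple if $k+n$ is a positive rational number whose inverse is not an integer.

Here $k_3+n-1=-\kappa'<0$, so $V^{k_3}(\sll(n|1))$ is simple. By Theorem \ref{thm:FS}, the third coset for the simple quotients is thus the universal coset $C=\Com(H_1,\cW^{k_1}(\sll_n,\fsub))$. Since $k_1+n<1$, the field $H_1$ is non-degenerate. By Lemma \ref{lem:simple} and Proposition \ref{prop:deg}, the first two cosets for the simple quotients are simple. It suffices to show that $C$ is not.

The maximal ideal $I$ of $V^{k_1}(\sll_n)$ is non-zero. By \cite{AJM}, the associated variety of the quotient $L$ is a proper subvariety of $\sll_n$. The subregular reduction $H_f$ is exact on the Kazhdan--Lusztig category, and it intersects associated varieties with the Slodowy slice \cite{Ar}. The conjugates of the slice are dense, so $H_f(L)\ne\cW^{k_1}(\sll_n,\fsub)$. Hence $H_f(I)\ne0$.

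Each simple subquotient of $I$ is a quotient of a Weyl module with dominant highest weight $\mu\ne0$. The conformal weights in the reduction of that module are at least
\[
\frac{(\mu|\mu+2\rho_n)}{2(k_1+n)}-(\mu|\rho_n)>0,
\]
because $0<k_1+n<1$. So $H_f(I)$ is a proper ideal.

The algebra $\cW^{k_1}(\sll_n,\fsub)$ is freely generated by even fields, so normally ordered products of non-zero vectors are non-zero. Multiplying by the generators of charge $\pm1$, we find a non-zero vector of charge zero in $H_f(I)$. As $H_1$ is non-degenerate, $H_f(I)\cap C\ne0$. Thus $C$ is not simple.
\end{proof}

\begin{thebibliography}{CLNS}
\bibitem[AFN]{AFN} D. Adamovi\'c, B. Feigin, S. Nakatsuka, Center of the affine $\mathfrak{gl}_{n|1}$ at the critical level and pseudo-differential operators, arXiv:2601.21850.
\bibitem[AFO]{AFO} M. Aganagic, E. Frenkel, A. Okounkov, Quantum $q$-Langlands correspondence, Trans. Moscow Math. Soc. 79 (2018).
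\bibitem[Ar]{Ar} T. Arakawa, Associated varieties of modules over Kac--Moody algebras and $C_2$-cofiniteness of $W$-algebras, Int. Math. Res. Not. (2015).
\bibitem[ACL]{ACL} T. Arakawa, T. Creutzig, A. Linshaw, $W$-algebras as coset vertex algebras, Invent. Math. 218 (2019).
\bibitem[AJM]{AJM} T. Arakawa, C. Jiang, A. Moreau, Simplicity of vacuum modules and associated varieties, J. \'Ec. polytech. Math. 8 (2021).
\bibitem[AM]{AM} T. Arakawa, A. Molev, Explicit generators in rectangular affine $\cW$-algebras of type $A$, Lett. Math. Phys. 107 (2017).
\bibitem[BFM]{BFM} M. Bershtein, B. Feigin, G. Merzon, Plane partitions with a ``pit'': generating functions and representation theory, Selecta Math. 24 (2018).
\bibitem[CDS]{CDS} T. Creutzig, X. Dai, B. Song, Feigin--Semikhatov duality at the critical level, arXiv:2607.02155.
\bibitem[CGN]{CGN} T. Creutzig, N. Genra, S. Nakatsuka, Duality of subregular $\cW$-algebras and principal $\cW$-superalgebras, Adv. Math. 383 (2021).
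\bibitem[CL]{CL} T. Creutzig, A. Linshaw, Trialities of $\cW$-algebras, Camb. J. Math. 10 (2022).
\bibitem[CLNS]{CLNS} T. Creutzig, A. Linshaw, S. Nakatsuka, R. Sato, Duality via convolution of $\cW$-algebras, arXiv:2203.01843.
\bibitem[FS]{FS} B. Feigin, A. Semikhatov, $\cW_n^{(2)}$ algebras, Nuclear Phys. B 698 (2004).
\bibitem[Fr]{Fr} E. Frenkel, \emph{Langlands correspondence for loop groups}, Cambridge Univ. Press, 2007.
\bibitem[FBZ]{FBZ} E. Frenkel, D. Ben-Zvi, \emph{Vertex algebras and algebraic curves}, 2nd ed., Amer. Math. Soc., 2004.
\bibitem[GR]{GR} D. Gaiotto, M. Rap\v{c}\'ak, Vertex algebras at the corner, J. High Energy Phys. 01 (2019), 160.
\bibitem[G]{G} N. Genra, Screening operators for $\cW$-algebras, Selecta Math. 23 (2017).
\bibitem[GK]{GK} M. Gorelik, V. Kac, On simplicity of vacuum modules, Adv. Math. 211 (2007).
\bibitem[KW]{KW} V. Kac, M. Wakimoto, Quantum reduction and representation theory of superconformal algebras, Adv. Math. 185 (2004).
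\bibitem[MM]{MM} A. Molev, E. Mukhin, Invariants of the vacuum module associated with the Lie superalgebra $\mathfrak{gl}(1|1)$, J. Phys. A 48 (2015).
\bibitem[N]{N} S. Nakatsuka, On Miura maps for $\cW$-superalgebras, arXiv:2005.10472.
\end{thebibliography}

\end{document}
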